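\documentclass[leqno]{article}

\title{Bernstein's problem on the approximation of constants by polynomials with integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}

\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
We determine the rate of the best uniform approximation of a real constant by polynomials with integer coefficients on an arbitrary interval $[\alpha,\beta]\subset(0,1)$. The question was raised by S.~N.~Bernstein in 1930. The error is $O(\rho^n)$, where $\rho$ is computed from three rational points associated with the interval. This order is attained for every constant outside an explicit set of rationals. The constants in that set are approximated exponentially faster. We give their rate by a variational formula, which in many cases reduces to minimizing an elementary function of one variable.
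\end{abstract}

\bigskip
\noindent
{\footnotesize \leftskip25pt \rightskip25pt {\sl AMS} {\it classification}: 41A10, 41A25, 41A29, 11C08.\par}
\bigskip

\section{Main results}

Let $I:=[\alpha,\beta]$, where $0<\alpha<\beta<1$. The best approximation of $f\in C(I)$ by polynomials with integer coefficients is
\[
E_n(f):=\min_{Q\in\Pi_n^\Z}\|f-Q\|.
\]
Here $\|\circ\|$ is the sup-norm on $I$, $\Pi_n$ is the space of real polynomials of degree at most $n$, and $\Pi_n^\Z:=\Pi_n\cap\Z[x]$. We write $[y]$ for the integer part of $y$ and $\la y\ra$ for an integer nearest to $y$, and we set $|y|_\Z:=|y-\la y\ra|$. The letter $c$ stands for positive constants, which may depend on $I$ and vary from line to line, but never depend on $n$.

In 1930 Bernstein asked how fast $E_n(\lambda)$ tends to zero for a non-integer constant $\lambda$ (see \cite[\S\,1]{Tr2} for the history). Kuzmin and Kantorovich gave an upper estimate that does not depend on the nature of $\lambda$ (see \cite{Ka}). Trigub settled the case of the symmetric intervals $[\delta,1-\delta]$ (see \cite[5.4.16]{Tr-Be}). In \cite{Tr1} he found the exact order in several further cases, which depend on the arithmetic of both $\lambda$ and $I$. We will treat all intervals and all constants.

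We say that the irreducible fractions $r_1=a_1/b_1$ and $r_2=a_2/b_2$ in $[0,1]$ \emph{enclose} $I$ if
\[
a_2b_1-a_1b_2=1,\quad r_1\le\alpha,\quad \beta<r_2,\quad r_0:=\frac{a_1+a_2}{b_1+b_2}\in I.
\]
We set $b_0:=b_1+b_2$. The numbers $b_0,b_1,b_2$ are pairwise coprime.

To find such a pair, start from $0/1$ and $1/1$. As long as $r_0\notin I$, cut $[r_1,r_2]$ at $r_0$ and keep the part that contains $I$. The process stops because $b_1b_2$ increases and $r_2-r_1=1/(b_1b_2)$. We call the resulting pair \emph{principal}. For it, $r_1<\alpha$ and $r_0$ is the fraction with the least denominator in $I$.

Let $\Phi(x):=1$ for $x\in I$ and
\[
\Phi(x):=\frac{\sqrt{|x-\alpha|}+\sqrt{|x-\beta|}}{\big|\sqrt{|x-\alpha|}-\sqrt{|x-\beta|}\big|},\quad x\in\R\setminus I.
\]
Using the principal pair, we set
\[
\rho_j:=\frac{1}{b_j\,\Phi(r_j)},\quad j=0,1,2,\qquad \rho:=\max\{\rho_0,\rho_1,\rho_2\}.
\]
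Thus $\rho_0=1/b_0$ and $\rho<1$. We call $\lambda$ \emph{exceptional} if $\lambda\in\Z[1/b_j]$ for every $j$ with $\rho_j=\rho$. All exceptional numbers are rational. If the maximum is attained for more than one $j$, or with $b_j=1$, then only the integers are exceptional.

\begin{thm}\label{thm1}
For all $\lambda\in\R$ and $n\ge 1$ we have
\begin{equation}\label{eqmain}
\max_{j=0,1,2}|b_j^n\lambda|_\Z\,\rho_j^n\le E_n(\lambda)\le c\,\rho^n,
\end{equation}
where $c$ depends only on $I$. If $\lambda$ is not exceptional, then
\[
0<\limsup_{n\to\infty}\rho^{-n}E_n(\lambda)<\infty.
\]
If, in addition, $\lambda$ is rational with denominator $D$, then $E_n(\lambda)\ge\rho^n/D$ for all $n$.
\end{thm}

We will prove the upper estimate with any $P\in\Pi_n$ in place of $\lambda$. So, for every $f\in C(I)$,
\[
E_n(f)\le \min_{P\in\Pi_n}\|f-P\|+c\,\rho^n,
\]
and the order of the last term is best possible. For $I=[\delta,1-\delta]$ the three points are $1/2$, $0$ and $1$, and we recover Trigub's value
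\[
\rho=\max\left\{\frac12,\ \frac{1-2\delta}{1+2\sqrt{\delta(1-\delta)}}\right\}.
\]

When the point $r_0$ dominates, the lower estimate in \eqref{eqmain} gives the asymptotics of the error.

\begin{thm}\label{thm2}
Let $\rho_0>\max\{\rho_1,\rho_2\}$. Then for all $\lambda\in\R$ and $n\ge 1$ we have
\[
0\le b_0^n\,E_n(\lambda)-|b_0^n\lambda|_\Z\le \frac{c}{\sqrt n},
\]
where $c$ depends only on $I$.
\end{thm}

For instance, $2^nE_n(\lambda)=|2^n\lambda|_\Z+O(n^{-1/2})$ on $[\delta,1-\delta]$ if $1/10<\delta<1/2$.

We turn to the exceptional constants. Let $r_1,r_2$ be any pair that encloses $I$. For $0\le\theta\le\theta_0:=b_2/b_0$ we set
\[
s:=\max\left\{\theta,\sqrt{\frac{\alpha-r_1}{\beta-r_1}}\right\},\qquad
z:=\sqrt{\frac{r_2-\beta}{r_2-r_1-s^2(\beta-r_1)}}
\]
and, with $0^0:=1$,
\begin{align*}
F_1(\theta)&:=\frac{1}{b_1}\,\frac{1-s}{1+s}\left(\frac{4b_1^2(\beta-r_1)s^2}{1-s^2}\right)^\theta,\\
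F_2(\theta)&:=\frac{1}{b_2}\,\frac{1-z}{1+z}\left(\frac{1+sz}{1-sz}\right)^\theta.
\end{align*}
Both functions are continuous on $[0,\theta_0]$.

\begin{thm}\label{thm3}
Let $r_1,r_2$ enclose $I$, and let $\lambda\in\Z[1/b_1]$ have denominator $D\ge 2$. Set
\[
\tau:=\min_{0\le\theta\le\theta_0}\max\left\{\frac{1}{b_0},F_1(\theta),F_2(\theta)\right\}.
\]
Then
\[
\frac{\tau^n}{D}\le E_n(\lambda)\le c\,\tau^n,\quad n\ge 1,
\]
where $c$ may depend on $\lambda$ as well.
\end{thm}

For example, let $I=[0.51,0.8]$. Then $r_1=1/2$, $r_0=2/3$, $r_2=1$ and $\rho=\rho_1=0.3456\dots$ The error $E_n(1/3)$ has the exact order $\rho^n$. On the other hand, $E_n(1/2)$ has the exact order $3^{-n}$, as the choice $\theta=0.1$ shows.

Up to the reflection $x\mapsto 1-x$, \thmref{thm3} covers all non-integer exceptional constants when $\rho_1$ or $\rho_2$ dominates. It also covers them when $\rho_0$ dominates and $r_0$ is an endpoint of $I$. Indeed, if $r_0=\alpha$, we continue cutting from $[\alpha,r_2]$ and reach an enclosing pair with $r_1=\alpha$. The dyadic rationals on $[\delta,1-\delta]$ reduce to \thmref{thm3} too (see Remark~\ref{remsym}).

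In the remaining case $r_0$ dominates and lies inside $I$. Then algebraic points of higher degree have to be taken into account, and we do that in a formula valid for every non-integer rational $\lambda$.

Let $D\ge 2$ be the denominator of $\lambda$. We call $M\in\Z[x]$ a \emph{$D$-unit} if it reduces to a non-zero constant modulo each prime divisor of $D$. Let $S$ be a finite non-empty set of non-constant polynomials that are irreducible in $\Z[x]$ and have positive leading coefficients. We consider the weights $\omega=\prod|L|^{\theta_L}$, where $L$ runs over the $D$-units in $S$ and the $\theta_L\ge 0$ are rational. We set $\deg\omega:=\sum\theta_L\deg L$. The weighted extremal function of $I$ is
\[
\Phi_\omega(\xi):=\sup\left\{|R(\xi)|^{1/m}: m\ge 1,\ R\in\C[x],\ \deg R\le m,\ \|\omega^mR\|\le 1\right\}.
\]
With $a_L$ denoting the leading coefficient of $L$, we set
\[
\tau(S):=\inf_\omega\,\max_{L\in S}\bigg(a_L\prod_{L(\xi)=0}\Phi_\omega(\xi)\bigg)^{-\frac{1}{(1+\deg\omega)\deg L}}.
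\]

\begin{thm}\label{thm4}
Let $\lambda$ be rational with denominator $D\ge 2$. Then
\[
\lim_{n\to\infty}E_n(\lambda)^{1/n}=\inf_{n\ge 1}\big(D\,E_n(\lambda)\big)^{1/n}=\sup_S\tau(S).
\]
The supremum is attained at $S$ if some non-empty product $W$ of elements of $S$, with repetitions allowed, satisfies $\|W\|^{1/\deg W}\le\tau(S)$.
\end{thm}

Thus $\limsup E_n(\lambda)^{1/n}$ is determined for every $I$ and every $\lambda$. For the constants covered only by \thmref{thm4} we obtain neither an elementary expression for the limit nor the exact order of the error. In the last section we will show that the limit is less than $\rho$ for every exceptional constant.

Our starting point is Kantorovich's rounding of the coefficients in the basis $x^k(1-x)^{n-k}$, as analysed by Draganov \cite{Dr}. He separated the inner coefficients, whose rounding is harmless, from those at the two ends, where the error is governed by integrality conditions at the endpoints. We carry that idea over to the Bernstein basis of $[r_1,r_2]$. We round the end coefficients and the sum of all coefficients one at a time, and absorb each error in an extremal real polynomial.

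Several other ingredients also have precedents. Expansions in powers of a small integer polynomial go back to Kakeya, Fekete and Okada (see \cite{Fe}). Borwein, Pinner and Pritsker \cite{BPP} prescribed the values of integer polynomials at two Farey neighbours and their mediant. Hilmar \cite{Hi} derived lower bounds from a rational point outside the interval, and Pritsker \cite{Pr} applied weighted potentials to small integer polynomials. The potential behind $F_1$ and $F_2$ comes from the theory of incomplete polynomials (see \cite{Sa-To}), and we discretize it by the method of Totik \cite{To}. The proof of \thmref{thm4} is an elementary weighted relative of Zhang's proof of the arithmetic Nakai--Moishezon criterion \cite{Zh}. Qu and Yang \cite{Qu-Ya} recently described the integer Chebyshev constant in terms of heights of algebraic numbers. For the approximation of constants on other sets, including multidimensional ones, we refer to Trigub \cite{Tr2} and Trigub and Volchkov \cite{Tr-Vo}.

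\section{Proof of the estimates for arbitrary constants}

Let $r_1,r_2$ enclose $I$. We set
\[
u(x):=b_1x-a_1,\qquad v(x):=a_2-b_2x,\qquad w:=u-v.
\]
These polynomials vanish at $r_1$, $r_2$ and $r_0$, so we will also denote them by $L_1$, $L_2$ and $L_0$, respectively. We have
\[
b_2u+b_1v=1,\qquad a_2u+a_1v=x.
\]
Hence $\|L_j\|\le 1$, and every $R\in\Pi_m$ has a unique Bernstein form
\[
R=\sum_{k=0}^m c_k\,u^kv^{m-k}.
\]
Moreover, $R\in\Pi_m^\Z$ if and only if all $c_k$ are integers. Since $v(r_1)=1/b_1$, $u(r_2)=1/b_2$ and $u(r_0)=v(r_0)=1/b_0$, we have
\begin{equation}\label{eqends}
b_1^mR(r_1)=c_0,\qquad b_2^mR(r_2)=c_m,\qquad b_0^mR(r_0)=\sum_{k=0}^m c_k.
\end{equation}

The next theorem says that the cost of rounding these three numbers controls the cost of rounding the whole polynomial. It yields the upper estimates in Theorems \ref{thm1} and \ref{thm3}.

\begin{thm}\label{thmround}
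Let $0\le\theta<1$, $k_n:=[\theta n]$, $m_n:=n-k_n$ and $t\ge 1/b_0$. Suppose that for all $n\ge 1$ and $j=0,1,2$ there is $T_{n,j}\in\Pi_{m_n}$ such that
\begin{equation}\label{eqhyp}
b_j^{m_n}|T_{n,j}(r_j)|\ge 1,\qquad \|u^{k_n}T_{n,j}\|\le c\,t^n.
\end{equation}
Then $E_n(P)\le c\,t^n$ for every $P\in\Pi_n$ divisible by $u^{k_n}$, with $c$ independent of $P$.
\end{thm}

We need two lemmas for the proof.

\begin{lem}\label{lmH}
The polynomial $H:=u^{b_2}v^{b_1}$ satisfies
\[
\|H\|=H(r_0)=b_0^{-b_0},\qquad \|wH^l\|<l^{-1/2}\,b_0^{-lb_0},\quad l\ge 1.
\]
\end{lem}

\begin{proof}
Let $x\in I$ and $p:=b_2u(x)\in[0,1]$. Then $|p-\theta_0|=b_1b_2|w(x)|/b_0\ge|w(x)|/2$. By Pinsker's inequality,
\[
b_0H(x)^{1/b_0}=\left(\frac{p}{\theta_0}\right)^{\theta_0}\left(\frac{1-p}{1-\theta_0}\right)^{1-\theta_0}\le e^{-2(p-\theta_0)^2}\le e^{-w(x)^2/2}.
\]
As $b_0\ge 2$, we get $0\le H\le b_0^{-b_0}e^{-w^2}$ on $I$, with equality on the right at $r_0$. It remains to note that $|w|e^{-lw^2}\le(2el)^{-1/2}$.
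\end{proof}

Throughout this section we set
\[
W:=wH^{b_0^2},\qquad d:=\deg W,\qquad \sigma:=\|W\|^{1/d}.
\]
\lemref{lmH} gives $\sigma<1/b_0$.

\begin{lem}\label{lmcycle}
Let $T_j\in\Pi_m$ satisfy $b_j^m|T_j(r_j)|\ge 1$, $j=0,1,2$. Let $M\in\Z[x]$ be non-zero, $m'\ge m+d$ and $n:=m'+\deg M$. Then for every $R\in\Pi_{m'}$ there is $\widetilde R\in\Pi_{m'-d}$ such that
\[
E_n(MR)\le d\max_j\|MT_j\|+\sigma^dE_{n-d}(M\widetilde R).
\]
\end{lem}

\begin{proof}
Let $l>m$, $G\in\Pi_l$ and $j\in\{0,1,2\}$. We round the number $y:=b_j^lG(r_j)$. Set $Q:=\la y\ra v^l$ if $j=0,1$, and $Q:=\la y\ra u^l$ if $j=2$. By \eqref{eqends}, $b_j^lQ(r_j)=\la y\ra$. Since $b_j^l|T_j(r_j)|\ge 1$, there is $\varepsilon$ with $|\varepsilon|\le|y|_\Z\le 1/2$ such that $G-Q-\varepsilon T_j$ vanishes at $r_j$. Thus
\begin{equation}\label{eqstep}
G=Q+\varepsilon T_j+L_j\widetilde G,\qquad Q\in\Pi_l^\Z,\quad \widetilde G\in\Pi_{l-1}.
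\end{equation}

Write $W=L_{j_1}\dotsm L_{j_d}$. We apply \eqref{eqstep} to $R$ with $j=j_1$, then to the quotient with $j=j_2$, and so on. After $d$ steps we obtain
\[
R=Q+\sum_{i=1}^d\varepsilon_iL_{j_1}\dotsm L_{j_{i-1}}T_{j_i}+W\widetilde R,
\]
where $Q\in\Pi_{m'}^\Z$, $|\varepsilon_i|\le 1/2$ and $\widetilde R\in\Pi_{m'-d}$. If $\widetilde Q\in\Pi_{n-d}^\Z$ is a best approximation to $M\widetilde R$, then $MQ+W\widetilde Q\in\Pi_n^\Z$ approximates $MR$ with the stated error.
\end{proof}

\begin{proof}[Proof of \thmref{thmround}]
Let $\gamma_n$ be the supremum of $E_n(P)$ over all $P\in\Pi_n$ divisible by $u^{k_n}$. Rounding the coefficients in the power basis shows that $\gamma_n\le(n+1)/2$.

Fix an integer $n_0$ with $(1-\theta)n_0\ge d+1$. For $n>n_0$ we have $m_n\ge m_{n-n_0}+d$. We apply \lemref{lmcycle} with $M=u^{k_n}$, $m'=m_n$ and $T_j=T_{n-n_0,j}$. Since $\|u\|\le 1$, \eqref{eqhyp} gives $\|MT_j\|\le c\,t^n$. The polynomial $M\widetilde R\in\Pi_{n-d}$ is divisible by $u^{k_{n-d}}$. Therefore
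\[
t^{-n}\gamma_n\le c+(\sigma/t)^d\,t^{-(n-d)}\gamma_{n-d},\quad n>n_0.
\]
As $\sigma<t$, the sequence $t^{-n}\gamma_n$ is bounded.
\end{proof}

\begin{proof}[Proof of \thmref{thm1}]
We use the principal pair. Let $C_n$ be the Chebyshev polynomial of degree $n$ for $I$, normalized by $\|C_n\|=1$. Then $|C_n(x)|\ge\Phi(x)^n/2$ for real $x\notin I$. Hence the polynomials
\begin{equation}\label{eqcheb}
T_{n,0}:=b_0^{-n},\qquad T_{n,j}:=\frac{C_n}{b_j^nC_n(r_j)},\quad j=1,2,
\end{equation}
satisfy $b_j^nT_{n,j}(r_j)=1$ and $\|T_{n,j}\|\le 2\rho_j^n$. \thmref{thmround} with $\theta=0$ and $t=\rho$ gives $E_n(P)\le c\,\rho^n$ for all $P\in\Pi_n$.

For the lower estimate we use Bernstein's inequality
\begin{equation}\label{eqBW}
|P(x)|\le\Phi(x)^n\|P\|,\quad P\in\Pi_n,\ x\in\R.
\end{equation}
If $Q\in\Pi_n^\Z$, then $b_j^nQ(r_j)\in\Z$, and so
\[
|b_j^n\lambda|_\Z\le b_j^n|\lambda-Q(r_j)|\le\rho_j^{-n}\|\lambda-Q\|.
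\]
This proves \eqref{eqmain}.

Let $\lambda$ be non-exceptional. Choose $j$ with $\rho_j=\rho$ and $\lambda\notin\Z[1/b_j]$. Then $y_n:=|b_j^n\lambda|_\Z>0$ for all $n$, and $y_n\ge 1/D$ if $\lambda$ is rational with denominator $D$. If $b_j=1$, then $y_n$ is constant. If $b_j\ge 2$, then $y_n<1/(2b_j)$ implies $y_{n+1}=b_jy_n$, so $y_n\ge 1/(2b_j)$ for infinitely many $n$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of \thmref{thm2}]
The left inequality is contained in \eqref{eqmain}. Let $\gamma_n$ now be the supremum of $E_n(wR)$ over $R\in\Pi_{n-1}$. The polynomial $\la b_0^n\lambda\ra(b_0^{-n}-v^n)$ vanishes at $r_0$. Consequently,
\[
E_n(\lambda)\le b_0^{-n}|b_0^n\lambda|_\Z+\gamma_n.
\]

For large $n$ we apply \lemref{lmcycle} with $M=w$, $m'=n-1$ and $m=n-1-d$. We take $T_j=T_{m,j}$ from \eqref{eqcheb} for $j=1,2$, and
\[
T_0=b_0^{lb_0-m}H^l,\qquad l:=[m/b_0].
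\]
\lemref{lmH} and the assumption $\rho_1,\rho_2<1/b_0$ give $\|wT_j\|\le c\,n^{-1/2}b_0^{-n}$ for all $j$. So $g_n:=\sqrt n\,b_0^n\gamma_n$ satisfies
\[
g_n\le c+(b_0\sigma)^d\sqrt{\frac{n}{n-d}}\;g_{n-d}.
\]
Since $b_0\sigma<1$, the sequence $g_n$ is bounded.
\end{proof}

\section{Proof of the estimates for rational constants}

To apply \thmref{thmround} with $\theta>0$, we need weighted substitutes for the Chebyshev polynomials that are extremal up to a bounded factor. The next lemma provides them.

\begin{lem}\label{lmdisc}
Let $\nu$ be a probability measure on $J=[y_0,y_1]$ whose density lies between two positive multiples of $(\eta-y_0)^{\kappa}(y_1-\eta)^{-1/2}$, where $\kappa=\pm1/2$. Set $U(y):=\int\log|y-\eta|\,d\nu(\eta)$. Then for every $m\ge 1$ there is $X_m\in\Pi_m$ such that
\[
|X_m(y)|\le c\,e^{mU(y)},\quad y\in\R,\qquad |X_m(y)|\ge e^{mU(y)},\quad y\in\R\setminus J,
\]
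where $c$ depends only on $\nu$.
\end{lem}

\begin{proof}
We divide $J$ into consecutive intervals $J_1,\dotsc,J_m$ of $\nu$-measure $1/m$. Let $\eta_i:=m\int_{J_i}\eta\,d\nu(\eta)$ and $X_m(y):=\prod_i(y-\eta_i)$. Then $\log|X_m|-mU=\sum_i\Delta_i$, where
\[
\Delta_i(y):=m\int_{J_i}\log\frac{|y-\eta_i|}{|y-\eta|}\,d\nu(\eta).
\]
For $y\notin J_i$ we expand the concave function $\eta\mapsto\log|y-\eta|$ by Taylor's formula at $\eta_i$. The linear term integrates to zero, whence
\begin{equation}\label{eqDi}
0\le\Delta_i(y)\le\frac{|J_i|^2}{2\dist(y,J_i)^2}.
\end{equation}
This gives the lower estimate.

The derivative of the inverse distribution function of $\nu$ at $p\in(0,1)$ is comparable to $p^{\mu}(1-p)$. Here $\mu=1$ if $\kappa=-1/2$, and $\mu=-1/3$ if $\kappa=1/2$. Therefore, uniformly in $i$ and $m$,
\begin{equation}\label{eqJi}
|J_i|\asymp\frac1m\left(\frac im\right)^{\mu}\frac{m+1-i}{m}.
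\end{equation}
It also follows that the measure $m\nu|_{J_i}$, transferred affinely to $[0,1]$, has density at most $c\,(p(1-p))^{-1/2}$. So, for all real $y$,
\begin{equation}\label{eqDi2}
\Delta_i(y)\le m\int_{J_i}\log\left(1+\frac{|J_i|}{|y-\eta|}\right)d\nu(\eta)\le c.
\end{equation}

Let $J_h$ be an interval nearest to $y$, and let $q:=|i-h|\ge 2$. At least $q/3$ indices $l$ strictly between $i$ and $h$ satisfy $|l-i|\le q/2$. For them $i/2\le l\le iq$ and $m+1-l\ge(m+1-i)/2$. Thus \eqref{eqJi} gives $|J_i|\le c\,q^{1/3}|J_l|$, and summation over these $l$ yields
\[
|J_i|\le c\,q^{-2/3}\dist(y,J_i).
\]
By \eqref{eqDi}, $\Delta_i(y)\le c\,|i-h|^{-4/3}$. We use \eqref{eqDi2} for the at most three remaining indices and conclude that $\sum_i\Delta_i(y)\le c$.
\end{proof}

\begin{proof}[Proof of \thmref{thm3}]
We use the variable $y=x-r_1$. Then $u=b_1y$, and $I$ becomes $[A,B]$ with $A:=\alpha-r_1$ and $B:=\beta-r_1$.

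Let $0<\theta\le\theta_0$ and $J:=[s^2B,B]\subset[A,B]$. The function
\[
\zeta(y):=\sqrt{\frac{y-B}{y-s^2B}}
\]
maps the complement of $J$ in the extended plane conformally onto the right half-plane. We have $\zeta(\infty)=1$, $\zeta(0)=1/s$ and $\zeta(r_2-r_1)=z$. We set
\[
V(y):=\log\left|\frac{\zeta(y)+1}{\zeta(y)-1}\right|-\theta\log\left|\frac{s\zeta(y)+1}{s\zeta(y)-1}\right|.
\]
The two logarithms are the Green functions of that domain with poles at $\infty$ and $0$. In particular, $V$ extends continuously by $0$ to $J$. Since $s^2\zeta^2-1=(1-s^2)y/(s^2B-y)$, we have
\begin{equation}\label{eqF}
F_1(\theta)=b_1^{2\theta-1}\lim_{y\to0}|y|^\theta e^{-V(y)},\qquad F_2(\theta)=b_2^{-1}e^{-V(r_2-r_1)}.
\end{equation}

We begin with the lower estimate. Let $P=u^kR\in\Pi_n$ be non-zero, with $k\ge\theta n$. The function $\log|P|-nV$ is subharmonic off $J\cup\{0\}$ and bounded above near $0$ and $\infty$. By the maximum principle, $|P|\le\|P\|e^{nV}$. Now \eqref{eqF} gives
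\begin{align}
\|P\|&\ge b_1^{n-k}|R(r_1)|\,F_1(\theta)^n &&\text{if } k=\theta n,\label{eqlow1}\\
\|P\|&\ge b_2^{n}|P(r_2)|\,F_2(\theta)^n &&\text{if } k\ge\theta n.\label{eqlow2}
\end{align}
Both inequalities hold for $\theta=0$ as well, by \eqref{eqBW}, because $F_j(0)=1/(b_j\Phi(r_j))$. Applying \eqref{eqlow1} to $H$, we get
\begin{equation}\label{eqF1}
F_1(\theta_0)\le 1/b_0.
\end{equation}

Let $Q\in\Pi_n^\Z$ and $P:=D(\lambda-Q)\in\Pi_n^\Z$. The numbers $b_0$ and $b_2$ are coprime to $D$, so $b_0^nP(r_0)$ and $b_2^nP(r_2)$ are non-zero integers. In particular, $\|P\|\ge b_0^{-n}$. Write $P=u^kR$ with $R(r_1)\ne0$. By Gauss's lemma, $R\in\Pi_{n-k}^\Z$; hence $b_1^{n-k}|R(r_1)|\ge1$.

If $k/n\le\theta_0$, we apply \eqref{eqlow1} and \eqref{eqlow2} with $\theta=k/n$. If $k/n>\theta_0$, we apply \eqref{eqlow2} with $\theta=\theta_0$, together with \eqref{eqF1}. In either case $\|P\|\ge\tau^n$, which is the lower estimate.

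We proceed to the upper estimate. Let $\theta$ be a point at which the minimum defining $\tau$ is attained. The Bernstein form of the constant is
\[
\lambda=\sum_{k=0}^n\lambda\binom nk b_2^kb_1^{n-k}\,u^kv^{n-k}.
\]
Since $\lambda\in\Z[1/b_1]$ and $\theta<1$, the coefficients with $k<[\theta n]$ are integers for large $n$. Thus $\lambda$ differs by an element of $\Pi_n^\Z$ from a polynomial divisible by $u^{[\theta n]}$. By \thmref{thmround}, it suffices to verify \eqref{eqhyp} with $t=\tau$.

If $\theta=0$, we use \eqref{eqcheb}, taking $T_{n,1}=b_1^{-n}$ in the case $r_1=\alpha$. Let $\theta>0$, $k:=[\theta n]$ and $m:=n-k$.

For $j=0$ we set $l:=[k/b_2]$. Then $lb_1\le m$ because $\theta\le\theta_0$. The polynomial $T_{n,0}:=b_0^{lb_1-m}v^{lb_1}$ satisfies $b_0^mT_{n,0}(r_0)=1$ and
\[
\|u^kT_{n,0}\|\le b_0^{lb_1-m}\|H\|^l=b_0^{-m-lb_2}\le c\,b_0^{-n}\le c\,\tau^n.
\]

For $j=1,2$ we first check that $V\le0$ on $[A,B]$. If $J\ne[A,B]$, then $s=\theta$. For $0<y<s^2B$ we then have $p:=1/(\theta\zeta(y))\in(0,1)$, and by convexity
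\[
V(y)=2\big(\artanh(\theta p)-\theta\artanh p\big)\le0.
\]

The harmonic measures of the complement of $J$ at $\infty$ and at $0$ have the densities $\psi(\eta):=\pi^{-1}((\eta-s^2B)(B-\eta))^{-1/2}$ and $sB\psi(\eta)/\eta$. Representing the Green functions by the potentials of these measures, we get
\[
V(y)=\theta\log|y|+(1-\theta)U(y)+V_0,\qquad
d\nu(\eta)=\frac{1-\theta sB/\eta}{1-\theta}\,\psi(\eta)\,d\eta,
\]
where $U(y)=\int\log|y-\eta|\,d\nu(\eta)$ and $V_0$ is a constant. The measure $\nu$ satisfies the assumptions of \lemref{lmdisc}, with $\kappa=-1/2$ if $s>\theta$ and $\kappa=1/2$ if $s=\theta$.

Let $n':=k/\theta$. Then $0\le n-n'<1/\theta$ and
\[
k\log|y|+mU(y)+n'V_0=n'V(y)+(n-n')U(y).
\]
The last term is bounded on $[0,r_2-r_1]$ uniformly in $n$. By \lemref{lmdisc} and \eqref{eqF}, the polynomial $X(x):=b_1^{-k}e^{n'V_0}X_m(x-r_1)$ therefore satisfies
\[
\|u^kX\|\le c,\qquad c\,b_j^m|X(r_j)|\ge F_j(\theta)^{-n}\ge\tau^{-n},\quad j=1,2.
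\]
So \eqref{eqhyp} holds with $T_{n,1}=T_{n,2}=c\,\tau^nX$.
\end{proof}

\begin{rem}\label{remsym}
Let $I=[\delta,1-\delta]$, and let $\lambda$ be a dyadic rational with denominator $D\ge2$. The polynomial $1-x+x^2$ maps $I$ onto $I^*:=[3/4,1-\delta+\delta^2]$, which is enclosed by a pair with $r_1=3/4$. Let $\tau$ be the number given by \thmref{thm3} for $I^*$. Then on $I$ we have
\[
\tau^{n/2}/D\le E_n(\lambda)\le c\,\tau^{n/2}.
\]
The upper estimate follows by substitution. For the lower one, let $P=D(\lambda-Q)$ with $Q\in\Pi_n^\Z$. Then $P(x)P(1-x)=P^*(1-x+x^2)$, where $P^*\in\Pi_n^\Z$ and $P^*\equiv1\pmod 2$. \thmref{thm3} for the constant $1/2$ on $I^*$ gives $\|P\|^2\ge\max_{I^*}|P^*|\ge\tau^n$.
\end{rem}

To prove \thmref{thm4}, we extend the rounding step \eqref{eqstep} to algebraic points. Let $S$ be as in Section 1. A \emph{system of level $t$} consists of a $D$-unit $M$, an integer $m\ge1$, and polynomials $T_\xi\in\C[x]$ of degree at most $m$, indexed by the zeros of the elements of $S$. We require that $T_{\bar\xi}$ be the coefficientwise conjugate of $T_\xi$ and that, with $d:=m+\deg M$,
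\begin{equation}\label{eqsys}
\|MT_\xi\|\le t^d,\qquad a_L^m\prod_{L(\xi)=0}|T_\xi(\xi)|\ge1,\quad L\in S.
\end{equation}

Such a system exists whenever $t>\tau(S)$. Indeed, take a weight $\omega$ for which the maximum in the definition of $\tau(S)$ is less than $t$. For each $\xi$ take a polynomial that is nearly extremal for $\Phi_\omega(\xi)$. For conjugate points we choose conjugate polynomials. For real $\xi$ we make the value at $\xi$ positive by a rotation and take the real part. Then we raise these polynomials to powers so that they correspond to a common $m$ with all $m\theta_L\in\Z$, multiply them by $t^d$, and set $M:=\prod L^{m\theta_L}$.

Raising $M$ and all $T_\xi$ to the same power, and multiplying $m$ by the exponent, preserves the level and the ratio $m/d$. We may therefore assume that $d$ is divisible by any given integer. We may also assume that $M\equiv1\pmod D$, since $M^{(p-1)p^{i-1}}\equiv1\pmod{p^i}$ for every prime $p$ dividing $D$ and every $i\ge1$.

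\begin{lem}\label{lmalg}
Suppose that a system of level $t$ is given. Let $W$ be a product of elements of $S$ with $\deg W=d$, and let $\sigma:=\|W\|^{1/d}$. Then for $N\ge d$ there are subspaces $Z_0,\dotsc,Z_N$ of $\Pi_{Nd}$, of dimension at most $d$ each, such that every $R\in\Pi_{Nm}$ admits a representation
\[
M^NR=Q+\sum_{i=0}^NP_i,\qquad Q\in\Pi_{Nd}^\Z,\quad P_i\in Z_i,\quad\|P_i\|\le c\,\sigma^{di}\,t^{d(N-i)}.
\]
Here $c$ depends on the system and on $W$, but not on $N$, $i$ and $R$.
\end{lem}

\begin{proof}
Let $L\in S$, $\ell:=\deg L$ and $a:=a_L$. The vectors $(y_\xi)_{L(\xi)=0}$ with $y_{\bar\xi}=\overline{y_\xi}$ form a real space of dimension $\ell$. For $k\ge\ell-1$ the set $\Lambda_k:=\{(Q(\xi))_\xi:Q\in\Pi_k^\Z\}$ is a lattice in it. By Gauss's lemma, an integer $q$ satisfies $(q\xi^{k+1})_\xi\in\Lambda_k$ if and only if $a$ divides $q$. Hence $\Lambda_k$ has index $a$ in $\Lambda_{k+1}$, and it is mapped into itself by $(y_\xi)\mapsto(a\xi y_\xi)$.

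Let $h\ge0$ be an integer. The lattice $\Lambda:=\Lambda_{hm+\ell-1}$ has covolume $c\,a^{-hm}$. By \eqref{eqsys} and Minkowski's convex body theorem, it contains a non-zero vector $(\chi_\xi)$ with $|\chi_\xi|\le c\,|T_\xi(\xi)|^h$. None of its coordinates vanishes, because $L$ is irreducible. So the vectors $((a\xi)^k\chi_\xi)_\xi\in\Lambda$, $k=0,\dotsc,\ell-1$, are linearly independent. Rounding the coordinates with respect to them, we see that every vector of the space is congruent modulo $\Lambda$ to a vector $(y_\xi)$ with $|y_\xi|\le c\,|T_\xi(\xi)|^h$.

We apply this to $(G(\xi))_\xi$, where $G\in\Pi_l$ and $l\ge hm+\ell$. The real polynomial
\[
Y(x):=\sum_{L(\xi)=0}y_\xi\,\frac{L(x)}{L'(\xi)(x-\xi)}\left(\frac{T_\xi(x)}{T_\xi(\xi)}\right)^h
\]
lies in $\Pi_l$ and takes the value $y_\xi$ at $\xi$. Consequently,
\begin{equation}\label{eqstep2}
G=Q+Y+L\widetilde G,\qquad Q\in\Pi_l^\Z,\quad\widetilde G\in\Pi_{l-\ell},\quad\|M^hY\|\le c\,t^{dh}.
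\end{equation}
Moreover, $Y$ belongs to a space of dimension $\ell$ that does not depend on $G$.

Let $h_0$ be the least integer with $h_0m\ge d$, and let $R_0:=R$. Suppose that $0\le i\le N-h_0$ and that $R_i\in\Pi_{(N-i)m}$ has been defined. We apply \eqref{eqstep2} with $h=N-i-h_0$ successively for all irreducible factors of $W$, as in the proof of \lemref{lmcycle}. We get
\[
R_i=Q_i+Y_i+W\widetilde R_i,\qquad Q_i\in\Pi_{(N-i)m}^\Z,\quad\widetilde R_i\in\Pi_{(N-i)m-d}.
\]
Here $\|M^{N-i}Y_i\|\le c\,t^{d(N-i)}$, and $Y_i$ lies in a space of dimension at most $d$ that does not depend on $R$. We set $R_{i+1}:=M\widetilde R_i\in\Pi_{(N-i-1)m}$. Then
\[
M^{N-i}W^iR_i=M^{N-i}W^i(Q_i+Y_i)+M^{N-i-1}W^{i+1}R_{i+1}.
\]

For $i=N-h_0+1$ we have $\deg R_i\le(h_0-1)m<d$. We round the coefficients of this polynomial to get $R_i=Q_i+Y_i$ with $\|Y_i\|\le d$. The lemma follows with $P_i:=M^{N-i}W^iY_i$ for $i\le N-h_0+1$, and $P_i:=0$ otherwise.
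\end{proof}

\begin{proof}[Proof of \thmref{thm4}]
Set $\tau^*:=\sup_S\tau(S)$. Let $P\in\Pi_n^\Z$ be a $D$-unit. Write $P=MR$, where $M$ is a product of elements of $S$ and $R\in\Z[x]$ is divisible by none of them. All factors of $M$ are $D$-units because they divide $P$. Let $m:=n+1-\deg M$ and $\omega:=|M|^{1/m}$. For $L\in S$ the resultant of $L$ and $R$ is a non-zero integer, so
\[
1\le a_L^m\prod_{L(\xi)=0}|R(\xi)|\le\|P\|^{\deg L}\bigg(a_L\prod_{L(\xi)=0}\Phi_\omega(\xi)\bigg)^m.
\]
Since $m(1+\deg\omega)=n+1$, we get $\|P\|\ge\tau(S)^{n+1}$. Applying this to high powers of $P$ improves it to $\|P\|\ge\tau(S)^n$. The polynomial $D(\lambda-Q)$ is a $D$-unit for every $Q\in\Pi_n^\Z$. Hence
\begin{equation}\label{eqlow}
D\,E_n(\lambda)\ge(\tau^*)^n,\quad n\ge1.
\end{equation}

Next, let $W$ be a non-empty product of elements of $S$, let $\sigma:=\|W\|^{1/\deg W}$, and let $t>\tau(S)$. We take a system of level $t$ in which $M\equiv1\pmod D$ and $d$ is divisible by $\deg W$. Then $\lambda-\lambda M^N\in\Pi_{Nd}^\Z$. \lemref{lmalg}, applied with $R=\lambda$ and a power of $W$, gives
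\[
E_{Nd}(\lambda)\le c\,N\max\{\sigma,t\}^{Nd}.
\]
As $E_n(\lambda)$ is non-increasing in $n$, we obtain
\begin{equation}\label{equp}
\limsup_{n\to\infty}E_n(\lambda)^{1/n}\le\max\{\sigma,\tau(S)\}.
\end{equation}
Together with \eqref{eqlow}, this proves the last assertion of the theorem.

Let $t_\Z$ be the integer Chebyshev constant of $I$, that is, the infimum of $\|W\|^{1/\deg W}$ over all non-constant $W\in\Z[x]$. It is enough to consider primitive $W$ with positive leading coefficient. We have $(\beta-\alpha)/4\le t_\Z<1$ and
\begin{equation}\label{eqtZ}
\|Q\|\ge t_\Z^n,\quad Q\in\Pi_n^\Z\setminus\{0\}.
\end{equation}
By \eqref{equp}, $\limsup E_n(\lambda)^{1/n}\le\max\{t_\Z,\tau^*\}$. In view of \eqref{eqlow}, it remains to show that $\tau^*\ge t_\Z$.

Suppose that $\tau^*<t_1<t<t_\Z$. Fix an integer $K\ge1$ with $t_1^K\le t^{K+1}$, and set $\eta:=1/(3K+3)$. Choose $W$ so that $\sigma=\|W\|^{1/\deg W}$ satisfies
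\[
\log\frac{\sigma}{t_\Z}\le\frac\eta2\log\frac{t_\Z}{t}.
\]
Let $S$ be the set of its irreducible factors. We take a system of level $t_1$ with $d$ divisible by $K$, and increase $m$ by $d/K$ without changing $M$ and $T_\xi$. The result is a system of level $t$ with $m\ge3\eta d$. Passing to powers, we may assume that $\deg W=d$.

Let $N$ be large. We set
\[
n:=Nd,\qquad g:=\log\frac\sigma t>0,\qquad\varepsilon:=\sigma^ne^{-\eta gn}\le t_\Z^ne^{-\eta gn/2}.
\]
In \lemref{lmalg} we have $\|P_i\|\le c\,\sigma^ne^{-gd(N-i)}$. The sum of the $P_i$ with $N-i\ge\eta N$ has norm at most $c\,\varepsilon$. The sum of the others has norm at most $c\,\sigma^n$ and lies in a fixed space of dimension at most $\eta n+d$. By the usual volume estimate, the set of all sums $\sum_iP_i$ is covered by
\[
(c\,e^{\eta gn})^{\eta n+d}=\exp\big(\eta^2gn^2+O(n)\big)
\]
balls of radius $c_1\varepsilon$, where $c_1$ does not depend on $n$.

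On the other hand, the space $M^N\Pi_{Nm}$ has dimension at least $3\eta n$. Its ball of radius $t_\Z^n/4$ centred at $0$ therefore contains at least
\[
\left(\frac{t_\Z^n}{12c_1\varepsilon}\right)^{3\eta n}\ge\exp\left(\frac32\,\eta^2gn^2-O(n)\right)
\]
points at mutual distances at least $3c_1\varepsilon$. For large $N$, two of these points have their sums $\sum_iP_i$ in the same ball of the covering. Let $Q$ and $\widetilde Q$ be the integer polynomials in their representations. Then
\[
0<c_1\varepsilon\le\|Q-\widetilde Q\|\le\frac{t_\Z^n}{2}+2c_1\varepsilon<t_\Z^n,
\]
which contradicts \eqref{eqtZ}.
\end{proof}

\section{Optimality of the assumption in \thmref{thm1}}

We will now show that every constant excluded from the second assertion of \thmref{thm1} really has to be excluded.

\begin{thm}\label{thmnec}
If $\lambda$ is exceptional, then
\[
\lim_{n\to\infty}E_n(\lambda)^{1/n}<\rho.
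\]
\end{thm}

\begin{proof}
For integer $\lambda$ the error is zero. Let $\lambda$ have denominator $D\ge2$. Since $b_0,b_1,b_2$ are pairwise coprime, there is exactly one $j$ with $\rho_j=\rho$, and $\lambda\in\Z[1/b_j]$.

Let $j=0$. For large $n$ we have $|b_0^n\lambda|_\Z=0$, and \thmref{thm2} gives $D\,E_n(\lambda)<\rho^n$. The assertion then follows from \thmref{thm4}.

The cases $j=1$ and $j=2$ are symmetric, so let $j=1$. We apply \thmref{thm3} with the principal pair. Let $s_0:=\sqrt{(\alpha-r_1)/(\beta-r_1)}>0$. For $0\le\theta\le\min\{s_0,\theta_0\}$ we have
\[
F_1(\theta)=\rho_1q^\theta,\qquad\rho_1=\frac{1-s_0}{b_1(1+s_0)},\qquad q:=\frac{4b_1^2(\beta-r_1)s_0^2}{1-s_0^2}.
\]
The inequality $\rho_1>1/b_0$ is equivalent to $s_0<b_2/(b_0+b_1)$, and thus
\[
\frac{s_0^2}{1-s_0^2}<\frac{b_2^2}{4b_0b_1}.
\]
Since $\beta-r_1<1/(b_1b_2)$, it follows that $q<b_2/b_0<1$. Hence $F_1(\theta)<\rho$ for small $\theta>0$. We also have $1/b_0<\rho$ and $F_2(0)=\rho_2<\rho$. By the continuity of $F_2$, we conclude that $\tau<\rho$.
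\end{proof}

\end{document}
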